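\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Triangles in mules: A short proof of the Cranston--Rabern
reformulation of the Borodin--Kostochka conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borodin--Kostochka conjecture says that a graph with $\chi=\Delta\ge 9$
contains $K_\Delta$. Cranston and Rabern proved that it is enough to find, in
each graph with $\chi=\Delta=9$, a triangle with six common neighbors. They
derived this from a theorem on minimal counterexamples: for $\Delta\ge7$, with
three exceptions, these have no triangle with $\Delta-3$ common neighbors. We
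give a short proof of both results, including the exceptional cases. It needs no
classification of $d_1$-choosable graphs, and it assumes only the theorems of
Brooks and Hall.
\end{abstract}

\section{Introduction}
\subsection{Some history}
Write $\chi$, $\omega$ and $\Delta$ for the chromatic number, clique number and
maximum degree of a finite simple graph. Greedy coloring uses at most $\Delta+1$
colors, and in 1941 Brooks determined when one of them can be spared.

\begin{thm}[Brooks \cite{Brooks}]
If $\Delta\ge3$, then $\chi\le\max\{\omega,\Delta\}$.
\end{thm}

Whether a second color can be spared has been open since 1977.

\begin{conjecture}[Borodin and Kostochka \cite{BK}]\label{BKconj}
If $\Delta\ge9$, then $\chi\le\max\{\omega,\Delta-1\}$.
\end{conjecture}

A graph of Catlin \cite{CatlinHajos}, called $M_8$ below, shows that $9$ cannot
be replaced by $8$. Catlin \cite{CatlinThesis} and Kostochka \cite{Kostochka}
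reduced the conjecture to the case $\Delta=9$. In 1999 Reed \cite{Reed} proved it
for $\Delta\ge10^{14}$. Recent preprints of Liu, Sun, Wang and Zeng \cite{LSWZ}
and of Chen \cite{Chen} lower this threshold to $5.3\times10^6$ and $750$,
respectively.

Cranston and Rabern \cite{CR} showed that one may look for much less than a
clique. Let $K_3\vee E_t$ consist of a triangle and $t$ further vertices, each
adjacent to just the three vertices of the triangle.

\begin{conjecture}[Cranston and Rabern \cite{CR}]\label{JoinConj}
If $\chi=\Delta\ge9$, then $K_3\vee E_{\Delta-3}$ is a subgraph.
\end{conjecture}

\begin{conjecture}[Cranston and Rabern \cite{CR}]\label{NineConj}
If $\chi=\Delta=9$, then $K_3\vee E_6$ is a subgraph.
\end{conjecture}

They proved that each of these is equivalent to Conjecture~\ref{BKconj}, and
Galindo and McDonald \cite{GM} have since obtained partial results on
Conjecture~\ref{NineConj}. The equivalence comes from the following theorem on
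certain minimal counterexamples, called mules. The definitions are in
Section~\ref{MuleSection}.

\begin{thm}[Cranston and Rabern {\cite[Lemma 2.16]{CR}}]\label{CRthm}
If $k\ge7$ and a $k$-mule has $K_3\vee E_{k-3}$ as a subgraph, then it is
$M_{7,1}$, $M_{7,2}$ or $M_8$.
\end{thm}

\subsection{The contribution of this paper}
We give a short proof of Theorem~\ref{CRthm} (see Theorem~\ref{Main}) and of the
equivalence of the three conjectures (Corollary~\ref{Equivalence}).

The proof in \cite{CR}, the only earlier one we know of, takes about thirty
lemmas. Half of them study when a join with $K_t$, $K_3$, $K_2$ or $E_2$ is
$d_1$-choosable, that is, colorable from all lists of sizes $d(v)-1$. The others
use this to exclude a sequence of dense subgraphs from mules. The step down to
$\Delta=9$ uses a theorem of King \cite{King}.

We ask just two questions about the common neighborhood $B$ of the triangle: does
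it have $k-3$ or $k-2$ vertices, and does it contain three independent vertices?
If $|B|=k-3$, or if there is no independent triple, then we merge nonadjacent
vertices of $B$. The degree count is so tight that a resulting $K_k$ determines
the whole graph. In the remaining case we cover an independent triple by two
nonadjacent pairs. The two merged vertices then need not get different colors, so
a $K_k$ can use only one of them, and an extremal choice rules that out.

Several ingredients come from earlier work. The method of adding edges and
merging vertices is that of \cite{Reed,CR}. Lemma~\ref{NearClique} is contained
in \cite[Lemmas 2.4 and 2.5]{CR}, and its proof goes back to Reed.
Lemma~\ref{NoTriple} adapts the closing argument of \cite[Lemma 2.16]{CR}, whose
proof also contains the count in Lemma~\ref{Count}. A special case of the
reduction in Lemma~\ref{TwoPairs} occurs in the proof of \cite[Lemma 2.10]{CR}.
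In place of King's theorem we use a halving argument of Alon \cite{Alon}. All of
these are proved in full below. We neither use nor recover the intermediate
result \cite[Corollary 2.11]{CR}, which allows a vertex outside a $(k-1)$-clique
only one neighbor in it. The easier bound of two is enough here.

\section{Mules and the main theorem}\label{MuleSection}
This section uses three elementary lemmas that have nothing to do with mules.
They are proved separately in Section~\ref{LemmaSection}. Fix $k\ge7$. A
\emph{coloring} always means a proper coloring with colors $1,\dots,k-1$. A color
is \emph{available} at an uncolored vertex if no neighbor has it. We write
$N_H(v)$ for the set of neighbors of $v$ in $H$, and put $d_H(v)=|N_H(v)|$ and
$N_H(P)=\bigcup_{v\in P}N_H(v)$.

\begin{defn}
A \emph{$k$-obstruction} is a graph with $\Delta\le k$ that has no $K_k$ and no
coloring. A \emph{reduction} of a graph is obtained by deleting at least one
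vertex and then adding any number of edges. A $k$-obstruction is
\emph{irreducible} if none of its reductions is a $k$-obstruction.
\end{defn}

By Brooks' Theorem, every $k$-obstruction has $\chi=\Delta=k$.

\begin{defn}[\cite{CR}]
Let $\mathcal C_k$ be the class of vertex-critical $k$-obstructions. A
\emph{child} of $G$ is a graph $A\not\cong G$ such that some induced subgraph of
$G$ has a vertex-surjective homomorphism to $A$. A \emph{$k$-mule} is a member of
$\mathcal C_k$ with no child in $\mathcal C_k$.
\end{defn}

Every $k$-mule is irreducible. Indeed, if one of its reductions were a
$k$-obstruction, then a minimal uncolorable induced subgraph of that reduction
would lie in $\mathcal C_k$, and the identity map would make it a child.

\emph{Until Corollary~\ref{Equivalence}, $G$ is an irreducible $k$-obstruction.}
Thus
\begin{equation}\label{R}
\text{each reduction of $G$ with $\Delta\le k$ has a coloring or contains $K_k$.}
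\tag{R}
\end{equation}
In particular, every proper induced subgraph of $G$ has a coloring. Hence $G$ has
no cut edge, since we could color the two sides and permute the colors on one.

Most of our reductions have the following form. Let $H$ be an induced subgraph of
$G$, and let $P$ be a set of at least two vertices outside $H$. Form $H*P$ by
keeping $H$ and one \emph{representative} $p\in P$, and joining $p$ to all of
$N_H(P)$. No vertex of $H$ has larger degree than in $G$, because each new edge
replaces a deleted edge to $P$. A coloring of $H*P$ gives a coloring of $H$ and a
color available at every vertex of $P$. For disjoint $P$ and $Q$, define $H*P*Q$
in the same way, with the two representatives adjacent exactly when they are
adjacent in $G$.

\subsection{The three exceptions}
A \emph{ring} is a graph consisting of five disjoint cliques in cyclic order,
each completely joined to the next. The graphs $M_{7,2}$ and $M_8$ are the rings
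with clique sizes $(3,2,3,3,2)$ and $(3,3,3,3,3)$. To form $M_{7,1}$, take
disjoint copies of $K_5$ and $K_6$ and add three independent vertices. Join each
of the three to all of the $K_5$ and to two vertices of the $K_6$, using each
vertex of the $K_6$ once.

Let $M$ be one of these graphs, with first subscript $k$. Then $M$ has no
coloring. The rings have $2k-1$ vertices and no independent triple. In $M_{7,1}$
the three added vertices must share a color, which leaves only five colors for
the $K_6$. Moreover, the vertices of degree less than $k$ in $M$ are pairwise
adjacent. So a copy of $M$ in $G$ is spanning and leaves no room for another
edge: \emph{if $G$ contains $M$, then $G=M$.}

\begin{lem}\label{NearClique}
If some $(k-2)$-clique of $G$ has two common neighbors, then $G=M_{7,1}$.
\end{lem}
\begin{proof}
The common neighbors of a $(k-2)$-clique are pairwise nonadjacent, and each has
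at most two neighbors outside the clique.

Suppose first that a $(k-2)$-clique $K$ has a set $P$ of three common neighbors,
and put $H=G-K-P$. No edge joins $K$ to $H$, so a coloring of $H*P$ would give
one of $G$. By \eqref{R}, $N_H(P)$ contains a $(k-1)$-clique. At most six edges
join $P$ to $H$, so $k=7$ and $G$ contains $M_{7,1}$.

Now suppose that no $(k-2)$-clique has three common neighbors, but that $K$ has
two, $x$ and $y$. Put $H=G-K-x-y$ and $U=N_H(K)$. Every coloring of $H$ leaves a
color available at both $x$ and $y$, since they have at most four neighbors in
$H$. Using it leaves $k-2$ colors for $K$, and each vertex of $K$ has at most one
neighbor in $H$. By Lemma~\ref{Hall}, every vertex of $K$ has such a neighbor,
and $U$ is monochromatic in every coloring of $H$. So $U$ is independent. Also
$|U|\ge2$, as $K$ has no third common neighbor.

For distinct $u,u'\in U$, applying \eqref{R} to $H+uu'$ shows that $u$ and $u'$
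are common neighbors of a $(k-2)$-clique $K_{uu'}$ in $H-U$. Thus each vertex of
$U$ has at most two neighbors in $K$. As $|K|\ge5$, there are distinct
$u,u',u''\in U$. The cliques $K_{uu'}$ and $K_{uu''}$ lie in $N(u)$, and
$2(k-2)>k$, so they share a vertex. Its degree is at least
$|K_{uu'}\cup K_{uu''}|-1+3$, so the two cliques are equal. Now $K_{uu'}$ has
three common neighbors, a contradiction.
\end{proof}

\subsection{Heavy triangles}
Call a triangle of $G$ \emph{heavy} if it has at least $k-3$ common neighbors.
So $G$ contains $K_3\vee E_{k-3}$ if and only if it has a heavy triangle.
Whenever $C$ is a heavy triangle, we let $B$ be the set of all its common
neighbors, put $H=G-C-B$, and let $J$ be the \emph{complement} of $G[B]$. Then
$|B|\in\{k-3,k-2\}$, and each vertex of $C$ has at most $k-2-|B|$ neighbors in
$H$. For $b\in B$ we have
\begin{equation}\label{deg}
d_H(b)\le k-3-d_B(b)=d_J(b)+(k-2-|B|).
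\end{equation}
If $J$ is triangle-free and $xy\in E(J)$, then $N_J(x)$ and $N_J(y)$ are disjoint
cliques of $G$, so
\begin{equation}\label{sum}
d_J(x)+d_J(y)\le|B|.
\end{equation}
We regard edges of $J$ as pairs of vertices. For $S\subseteq B$, a coloring of
$G[V(H)\cup S]$ \emph{saves $j$ colors} if it uses at most $|S|-j$ colors on $S$.

\begin{lem}\label{Extend}
Let $C$ be a heavy triangle and let $S\subseteq B$. Fix a coloring of
$G[V(H)\cup S]$, and put $D=B-S$.
\begin{enumerate}
\item[(a)] If the coloring saves $|B|-(k-4)$ colors, then the three vertices of
$C$ all have neighbors in $H$ of one color. In particular, when $|B|=k-2$ it
cannot save two colors.
\item[(b)] Suppose that $J[D]$ has a triangle, and that at most $|D|+2$ colors in
all are available at vertices of $D$. Then two vertices of some triangle of
$J[D]$ have a common available color.
\end{enumerate}
\end{lem}
\begin{proof}
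Each $b\in D$ has at most $k-3-d_D(b)$ colored neighbors, and hence at least
$d_D(b)+2$ available colors. So (b) is Lemma~\ref{Count}. For (a), color $D$
greedily. At most $k-4$ colors now appear on $B$, leaving three for $C$. Since
$G$ has no coloring, Lemma~\ref{Hall} gives the conclusion.
\end{proof}

\begin{lem}\label{Small}
If a heavy triangle $C$ has $|B|=k-3$, then $G$ is $M_{7,1}$ or $M_{7,2}$.
\end{lem}
\begin{proof}
Assume $G\ne M_{7,1}$. If some vertex of $C$ has no neighbor in $H$, put $H'=H$.
Otherwise let the vertices $c,c',c''$ of $C$ have neighbors $u,u',u''$ in $H$.
No vertex of $H$ is adjacent to all of $C$, so we may assume $u\ne u'$, and we
put $H'=H+uu'$ (the edge may already be present). By Lemma~\ref{NearClique},
$H'$ contains no $K_k$, so it has a coloring by \eqref{R}. Form $G'$ from $G$ by
deleting the edges between $C$ and $H$ and replacing $H$ with $H'$. Note that
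$\Delta(G')\le k$.

By Lemma~\ref{Extend}(a), no coloring of $H'$ leaves a color available at both
ends of an edge of $J$. There are only $|B|+2$ colors, so $J$ is triangle-free by
Lemma~\ref{Extend}(b). Let $xy$ be any edge of $J$. The graph $H'*\{x,y\}$ has no
coloring, and its representative has degree at most $|B|+2=k-1$ by \eqref{deg}
and \eqref{sum}. By \eqref{R} the representative lies in a $K_k$. Hence
\eqref{deg} and \eqref{sum} are equalities for $x$ and $y$, and
\begin{equation}\label{one}
\text{$N_H(x)$ and $N_H(y)$ partition a $(k-1)$-clique of $H'$.}
\end{equation}

Fix an edge $xy$ of $J$. There is one, since $C\cup B$ is not a $k$-clique. Put
\begin{equation}\label{parts}
X=N_J(y),\qquad Y=N_J(x),\qquad X^*=N_H(x),\qquad Y^*=N_H(y).
\end{equation}
By the equalities, the cliques $X$ and $Y$ partition $B$, while
$|X^*|=|Y|+1\ge2$ and $|Y^*|=|X|+1\ge2$. Suppose that $N_H(z)\ne X^*$ for some
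$z\in X$. By \eqref{one} for $xy$ and $zy$, the set $Z=X^*\cup N_H(z)\cup Y^*$ is
the union of two distinct $(k-1)$-cliques of $H'$, so $|Z|\ge k$. A vertex of
$X^*\cap N_H(z)$ would be adjacent in $G'$ to $x$, $z$ and the rest of $Z$,
exceeding degree $k$. So $X^*\cap N_H(z)=\emptyset$ and $|Z|\ge k+1$. But a
vertex of $Y^*$ is adjacent to $y$ and the rest of $Z$, again exceeding degree
$k$. Thus $N_H(z)=X^*$ for all $z\in X$, and symmetrically $N_H(z)=Y^*$ for all
$z\in Y$.

Hence $(C,X,X^*,Y^*,Y)$ is a ring in $G'$. Each vertex of $K=X^*\cup Y^*$ has
$k-2$ neighbors in $K$, so $|X|,|Y|\le2$. Since $|X|+|Y|=k-3$, we get $k=7$ and
$|X|=|Y|=2$. The ring is therefore $M_{7,2}$, and we are done if it is a subgraph
of $G$. Otherwise it uses the added edge $uu'$, so $u,u'\in K$. Then in $G$ each
vertex of $K$ has seven neighbors in $K\cup B\cup\{c,c'\}$. Consequently
$u''\notin K$, and $c''u''$ is the only edge of $G$ leaving $C\cup B\cup K$. This
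is impossible, since $G$ has no cut edge.
\end{proof}

When $|B|=k-2$ we must save two colors, so we merge two pairs.

\begin{lem}\label{NoTriple}
If a heavy triangle $C$ has $|B|=k-2$ and $J$ is triangle-free, then $G$ is
$M_{7,2}$ or $M_8$.
\end{lem}
\begin{proof}
No vertex meets all edges of $J$, since $B$ contains no $(k-3)$-clique of $G$.
Being triangle-free, $J$ therefore has two disjoint edges. Let $P$ and $Q$ be any
two. Form $H*P*Q$ and make the representatives adjacent. Each has at most $k-2$
neighbors in $H$, by \eqref{deg} and \eqref{sum}. A coloring of this graph would
give one color to $P$ and another to $Q$, contrary to Lemma~\ref{Extend}(a). So
by \eqref{R} there is a $K_k$. It contains a representative, hence all neighbors
of that representative, including the other one. Thus \eqref{deg} and \eqref{sum}
are equalities for the ends of $P$ and of $Q$, and
\begin{equation}\label{two}
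\begin{gathered}
\text{$N_H(P)=N_H(Q)$ is a $(k-2)$-clique, partitioned by the neighborhoods}\\
\text{in $H$ of the two ends of $P$, and also by those of the two ends of $Q$.}
\end{gathered}
\end{equation}

Fix disjoint edges $xy$ and $x'y'$ of $J$, let $K$ be their clique in
\eqref{two}, and define $X,Y,X^*,Y^*$ by \eqref{parts}. The cliques $X$ and $Y$
partition $B$, so we may assume $x'\in X$ and $y'\in Y$. This time $|X^*|=|Y|$
and $|Y^*|=|X|$. For $z\in X-x'$, applying \eqref{two} to $zy$ and $x'y'$ gives
$N_H(z)=K-Y^*=X^*$. Applying it to $x'y$ and $xy'$ shows that the subset
$N_H(x')$ of $K$ avoids $Y^*$ and has size $k-2-|Y^*|$, so it too equals $X^*$.
Symmetrically, $N_H(z)=Y^*$ for all $z\in Y$.

Hence $(C,X,X^*,Y^*,Y)$ is a ring in $G$. Each vertex of $K$ has $k-3$ neighbors
in $K$, so $|X|,|Y|\le3$. Since $|X|+|Y|=k-2$, either $k=7$ and the ring is
$M_{7,2}$, or $k=8$ and it is $M_8$.
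\end{proof}

If the two pairs cover a triangle of $J$, then we can do without the edge between
their representatives.

\begin{lem}\label{TwoPairs}
Let $C$ be a heavy triangle with $|B|=k-2$. Let $P$ and $Q$ be disjoint edges of
$J$ such that $P\cup Q$ contains a triangle $T$ of $J$, and
$|N_H(P)|,|N_H(Q)|\le k$. Then $N_H(P)$ or $N_H(Q)$ contains a $(k-1)$-clique.
\end{lem}
\begin{proof}
Form $H*P*Q$ with both representatives in $T$. They are nonadjacent, so the
maximum degree is at most $k$. Suppose there is a coloring. If the
representatives get different colors, use these on $P$ and on $Q$. If they get
the same color, use it on $T$. Either way we save two colors, contrary to
Lemma~\ref{Extend}(a). So by \eqref{R} there is a $K_k$, and it contains exactly
one representative.
\end{proof}

\subsection{Putting the pieces together}
Since mules are irreducible, the next theorem includes Theorem~\ref{CRthm}.

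\begin{thm}\label{Main}
If $k\ge7$ and an irreducible $k$-obstruction $G$ has a heavy triangle, then $G$
is $M_{7,1}$, $M_{7,2}$ or $M_8$.
\end{thm}
\begin{proof}
Suppose $G$ is none of the three. By Lemmas~\ref{Small} and~\ref{NoTriple}, for
\emph{every} heavy triangle $C$ we have $|B|=k-2$ and $J$ contains a triangle. In
particular, each vertex of $C$ has closed neighborhood $C\cup B$, of size $k+1$.

\medskip\noindent
\textbf{Claim.} \emph{A vertex outside a $(k-1)$-clique has at most two neighbors
in it.}

\smallskip
Suppose not. Choose a $(k-1)$-clique $K$ and a vertex $v\notin K$ with
$W=N_K(v)$ as large as possible. Any three vertices of $W$ form a heavy triangle,
so all vertices of $W$ have the same closed neighborhood, say $K\cup\{u,v\}$.
Fix a triangle $C\subseteq W$. Then $B=(K-C)\cup\{u,v\}$ and $H=G-K-u-v$. As $K$
is a clique, a triangle of $J$ has the form $\{u,v,w\}$ with $w\in K$. By
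Lemma~\ref{NearClique} for the clique $K-w$, the vertex $u$ has a nonneighbor
$w'\in K-w$, and necessarily $w'\in B$.

Each of $w,w'$ has at most two neighbors in $H$, and each of $u,v$ has at most
$k-3$. So Lemma~\ref{TwoPairs} applies to $\{v,w\}$ and $\{u,w'\}$, and it shows
that $u$ or $v$ has at least $k-3$ neighbors in a $(k-1)$-clique of $H$. By our
extremal choice, $|W|\ge k-3$. That vertex is also adjacent to all of $W$, so its
degree is at least $2(k-3)>k$. This proves the claim.

\medskip
Now fix any heavy triangle $C$. By the claim, for no edge $Q$ of $J$ does
$N_H(Q)$ contain a $(k-1)$-clique. Call an edge of $J$ \emph{good} if some
coloring of $H$ leaves a color available at both its ends. Each good edge $P$ has
two properties.
\begin{enumerate}
\item[(i)] \emph{$P$ meets every triangle of $J$.}
Color $H$ suitably and give both ends of $P$ one color. We cannot save two
colors, so this color is not available anywhere in $D=B-P$. That leaves
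$k-2=|D|+2$ colors. If $J[D]$ had a triangle, Lemma~\ref{Extend}(b) would let us
save a second color.

\item[(ii)] \emph{Each edge $Q$ of $J-P$ has $|N_H(Q)|\le k$ and is good.}
By (i) the graph $J-P$ is triangle-free, so the degrees in $J$ of the ends of $Q$
sum to at most $|B-P|+4=k$. Now \eqref{deg} gives $|N_H(Q)|\le k$. As $H*Q$
contains no $K_k$, it has a coloring by \eqref{R}.
\end{enumerate}
Lemma~\ref{Extend}(b), applied to any coloring of $H$, gives a triangle $T$ of
$J$ with a good edge $P$. The set $C\cup(B-P)$ has $k-1$ vertices, and each end
of $P$ has at least three neighbors in it. By the claim it is not a clique, so
$J-P$ has an edge $Q$. By (ii), $Q$ is good and $|N_H(Q)|\le k$. Applying (i) and
(ii) to $Q$, we find that $Q$ meets $T$ and that $|N_H(P)|\le k$. Thus
$T\subseteq P\cup Q$, and Lemma~\ref{TwoPairs} puts a $(k-1)$-clique in $N_H(P)$
or $N_H(Q)$, a contradiction.
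\end{proof}

To finish, we follow Kostochka \cite{Kostochka} in lowering $\Delta$ by deleting
an independent set.

\begin{cor}\label{Equivalence}
Conjectures~\ref{BKconj}, \ref{JoinConj} and~\ref{NineConj} are equivalent.
\end{cor}
\begin{proof}
The first implies the second because $K_\Delta$ contains $K_3\vee E_{\Delta-3}$,
and the third is a case of the second. So assume that
Conjecture~\ref{NineConj} holds and Conjecture~\ref{BKconj} fails. By Brooks'
Theorem, a counterexample with maximum degree $k$ is a $k$-obstruction. Take the
least $k\ge9$ for which a $k$-obstruction exists, and let $G$ be one with fewest
vertices. Then $G$ is irreducible, so it has no heavy triangle by
Theorem~\ref{Main}. Conjecture~\ref{NineConj} now gives $k\ge10$.

If two distinct $(k-1)$-cliques met, their union would have $k$ or $k+1$
vertices. They would then share at least $k-3$ vertices, any three of which would
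form a heavy triangle. So the $(k-1)$-cliques are disjoint. The edges between
different $(k-1)$-cliques form a graph with maximum degree at most $2$. By
Lemma~\ref{Halving}, some independent set of $G$ meets every $(k-1)$-clique.
Extend it to a maximal independent set $I$. Then $G-I$ has maximum degree at most
$k-1$, contains no $K_{k-1}$, and is not $(k-2)$-colorable. It is a
$(k-1)$-obstruction, contrary to the choice of $k$.
\end{proof}

\section{Three coloring lemmas}\label{LemmaSection}
Nothing in this section depends on Section~\ref{MuleSection}.

\begin{lem}\label{Hall}
Suppose that an $m$-clique is to be properly colored with $m$ given colors, and
that at most one color is forbidden at each vertex. This is possible unless some
color is forbidden at every vertex.
\end{lem}
\begin{proof}
Each vertex allows at least $m-1$ colors, and together they allow all $m$. So
Hall's Theorem applies.
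\end{proof}

\begin{lem}\label{Count}
Let $F$ be a graph on $n$ vertices with an independent triple. Give each vertex
$v$ a list of at least $d(v)+2$ colors, using at most $n+2$ colors in all. Then
two vertices of some independent triple have intersecting lists.
\end{lem}
\begin{proof}
Let $I$ be a maximal independent set with $|I|\ge3$. Each vertex outside $I$ has
a neighbor in $I$, so the list sizes on $I$ sum to at least
$(n-|I|)+2|I|\ge n+3$. Hence two of these lists intersect.
\end{proof}

\begin{lem}\label{Halving}
Let $F$ be a graph with maximum degree at most $2$, and let $V_1,\dots,V_n$ be
disjoint sets of at least eight vertices each. Then $F$ has an independent set
consisting of one vertex from each $V_i$.
\end{lem}
\begin{proof}
We use the halving argument of \cite{Alon}. Keep just eight vertices of each
$V_i$. Since $F$ consists of paths and cycles, its edges split into three
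matchings. For each matching in turn, pair up the surviving vertices within each
$V_i$. These pairs and the surviving edges of the matching form a union of two
matchings, which is bipartite. Keep only one side of a bipartition. This halves
each $V_i$ and destroys every edge of the matching. After three rounds one vertex
of each $V_i$ survives, and no edge does.
\end{proof}

\end{document}
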